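\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Counting $SU(2)$ lifts and the instanton homology\\ of two-fold quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Scaduto and Stoffregen's computation of the mod 4 graded framed instanton homology, over the integers, of double branched covers of two-fold quasi-alternating marked links. The difference of the ranks in gradings 0 and 2 turns out to count the lifts of the $SO(3)$-bundle to $SU(2)$, and this count satisfies one linear relation in every surgery triad. A single induction then covers all bundles and all determinants. The argument also applies to every bundle over a formal L-space.
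\end{abstract}

\section{Introduction}

Two-fold quasi-alternating (TQA) links were defined by Scaduto and Stoffregen \cite{SS}, enlarging the quasi-alternating links of Ozsv\'ath and Szab\'o \cite{OS}. The main theorem of \cite{SS} determines the $\Z_4$-graded framed instanton homology of their double branched covers, with an $SO(3)$-bundle that may be non-trivial. It extends Scaduto's result \cite{Sca} for quasi-alternating links and trivial bundles. Here we deduce the theorem from the exact triangle and the degree formula of \cite{Sca} by an elementary count.

\bigskip
\noindent\textbf{Marked links.} We recall the definitions of \cite{SS}. A \emph{two-fold marked link} $(L,\omega)$ is a link $L\subset S^3$ with a class $\omega\in\widetilde H_0(L;\Z_2)$, drawn as an even number of dots on $L$. Join the dots in pairs by disjoint arcs with interiors off $L$. The preimage of the arcs in the double branched cover $\Sigma(L)$ is a closed 1-manifold $\lambda$. Let $E_\omega$ be the $SO(3)$-bundle \emph{dual to} $\lambda$, meaning that its class $w_2$ is Poincar\'e dual to $\lambda$. The framed instanton homology of $(\Sigma(L),E_\omega)$ is denoted $I^\#(\Sigma(L),\omega)$.

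\begin{defn}[\cite{SS}]\label{def:tqa}
The class of \emph{TQA} marked links is generated by three rules.
\begin{itemize}
\item[(1)] It contains the unknot.
\item[(2)] It contains $(L,\omega)$ if some 2-sphere disjoint from $L$ has an odd number of dots on each side.
\item[(3)] Let $(L_0,\omega_0)$ and $(L_1,\omega_1)$ arise from a dotted diagram of $(L,\omega)$ by smoothing one crossing in the two ways, with the dots left in place. If both are in the class and $\det(L)=\det(L_0)+\det(L_1)$, then $(L,\omega)$ is in the class.
\end{itemize}
\end{defn}

\noindent Write $|L|$ for the number of components of $L$.

\begin{theorem}[{\cite[Thm.~2]{SS}}]\label{thm:main}
For every TQA marked link, $I^\#(\Sigma(L),\omega)\cong \Z^{r_0}_{(0)}\oplus\Z^{r_2}_{(2)}$, where the subscripts in parentheses are gradings in $\Z_4$, and
\[
 r_0=\tfrac12\left(\det(L)+N\right),\qquad r_2=\tfrac12\left(\det(L)-N\right),\qquad
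 N=\begin{cases}2^{|L|-1}&\text{if }\omega=0,\\ 0&\text{if }\omega\neq0.\end{cases}
\]
\end{theorem}

\bigskip
\noindent\textbf{Counting lifts.} For an $SO(3)$-bundle $E$ over a finite complex $A$, a \emph{lift} is a lift of the structure group to $SU(2)$, taken up to isomorphism. Let $N(E)$ be the number of lifts. It is $|H^1(A;\Z_2)|$ if $w_2(E)=0$, and zero otherwise. Our starting point is that the number $N$ in Theorem \ref{thm:main} is $N(E_\omega)$ in both cases.

A \emph{pair} $(Y,E)$ is a closed, connected, oriented 3-manifold with an $SO(3)$-bundle. Let $\det(Y)$ be the order of $H_1(Y;\Z)$ if this is finite and zero otherwise, so that $\det(\Sigma(L))=\det(L)$.

\begin{defn}
A pair $(Y,E)$ is \emph{standard} if $I^\#(Y,E)\cong\Z^{r_0}_{(0)}\oplus\Z^{r_2}_{(2)}$ with
\[
 r_0+r_2=\det(Y),\qquad r_0-r_2=N(E).
\]
\end{defn}

\noindent Theorem \ref{thm:main} will follow from a statement about the surgery triads of Floer's exact triangle.

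\begin{theorem}\label{thm:step}
Let $(Y,E)$, $(Y_0,E_0)$, $(Y_1,E_1)$ be a surgery triad with $\det(Y)=\det(Y_0)+\det(Y_1)$. If $(Y_0,E_0)$ and $(Y_1,E_1)$ are standard, then so is $(Y,E)$.
\end{theorem}

\noindent The \emph{formal L-spaces} of Greene and Levine \cite{GrL} are the manifolds generated from $S^3$ by triads with additive determinants. Not all of them are double branched covers \cite[Cor.~8.2]{BKM}. Since any bundle over $Y$ can be completed to a triad of pairs, Theorem \ref{thm:step} also gives:

\begin{corollary}
Every $SO(3)$-bundle over a formal L-space forms a standard pair.
\end{corollary}

\bigskip
\noindent\textbf{Khovanov homology.} The companion result of \cite{SS} concerns the twisted Khovanov homology $\kh(L,\omega)$ over $\Z_2$. We do not need it for Theorem \ref{thm:main}, but it rests on the same piece of linear algebra, so we include a proof. That proof is the one of Manolescu and Ozsv\'ath \cite{MO}, adapted as indicated in \cite{SS}, and we claim no novelty for it.

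\begin{theorem}[{\cite[Thm.~1]{SS}}]\label{thm:kh}
For every TQA marked link, $\kh(L,\omega)$ has dimension $\det(L)$ and lies entirely in grading $\delta=0$.
\end{theorem}

\bigskip
\noindent\textbf{Further discussion.} The difficulty in Theorem \ref{thm:main} is to divide the rank between the gradings 0 and 2. In \cite{SS} this is done with Fr{\o}yshov's gradings indexed by spin structures, Turaev's correspondence between spin structures and orientations of the link, and a result of Lisca and Owens on oriented resolutions. Resolutions of determinant zero are removed by a separate argument, which passes through Khovanov homology and the Jones polynomial. The remaining step is split into four cases according to which markings are trivial. The formula for the Euler characteristic of $I^\#$ is also used. We need none of these ingredients. The mod 4 bookkeeping is done by Proposition \ref{prop:lifts}, which holds for all triads.

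Several ideas are borrowed. Induction over additive triads is from \cite{OS}, and the signature computation of Proposition \ref{prop:matrix} is well known, cf.\ \cite[\S2]{MO}. Our sign $\eps$ is the term $\Delta$ of \cite{SS}, written multiplicatively, and blow-ups are used there too to compare degrees. Our count is modelled on the familiar behavior of spin structures in a triad; see \cite[\S5]{LPCS} for a use of spin cobordisms in computing mod 4 gradings. We replace the tangent bundle by Floer's bundle, so that we only ever compute degrees between canonically graded groups. Related counts of reducible connections appear in the equivariant theories of \cite{ME,DS}.

\bigskip
\noindent\textbf{Outline.} Section \ref{sec:framed} states the facts that we quote about instanton homology. Theorem \ref{thm:step} is proved in Section \ref{sec:lifts}, and Theorem \ref{thm:main} in Section \ref{sec:tqa}. Section \ref{sec:kh} proves Theorem \ref{thm:kh} and is not used elsewhere.

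\section{Framed instanton homology and surgery triads}\label{sec:framed}

The material in this section is from \cite{Sca}. Coefficients are in $\Z$.

\bigskip
\noindent\textbf{Groups.} The group $I^\#(Y,E)$ has an absolute $\Z_2$-grading, refined by a relative $\Z_4$-grading \cite[\S4, \S7]{Sca}. Two absolute $\Z_4$-gradings are compatible with these, and they differ by 2. If $E$ is trivial, one of them is canonical and we always use it. If $E$ is non-trivial we fix either one. The choice does not affect whether the pair is standard, since then $N(E)=0$.

We have $I^\#(S^3)=\Z_{(0)}$. If $E$ is non-trivial on an embedded 2-sphere, then there are no flat connections, and so $I^\#(Y,E)=0$.

\bigskip
\noindent\textbf{Degrees.} A cobordism of pairs $W\colon (Y,E)\to(Y',E')$ induces a homogeneous map. Its degree $\deg(W)\in\Z_4$ is defined by an index, whether or not the map vanishes, and is additive under composition. By \cite[\S4]{Sca}, it has the parity of
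\[
 d(W)=-\tfrac32\left(\chi(W)+\sigma(W)\right)+\tfrac12\left(b_1(Y')-b_1(Y)\right).
\]
Suppose that $E$ and $E'$ are trivial, and that the bundle over $W$ is dual to a closed, possibly empty, surface $S$. Then \cite[Prop.~7.1]{Sca} states that
\begin{equation}\label{eq:deg}
 \deg(W)\equiv d(W)+2\,(S\cdot S)\pmod 4.
\end{equation}
For any cobordism of pairs, put $\eps(W)=1$ if $\deg(W)\equiv d(W)$ (mod 4), and $\eps(W)=-1$ otherwise. As $d$ is also additive, $\eps$ is multiplicative under composition.

\bigskip
\noindent\textbf{The exact triangle.} Let $K\subset Y$ be a framed knot with exterior $M$, and let $Y_0$ and $Y_1$ be its 0- and 1-surgeries. Each of $Y,Y_0,Y_1$ is the union of $M$ and a solid torus. Let $\lambda\subset M$ be a closed 1-manifold. Give any one of the three manifolds the bundle dual to the union of $\lambda$ and the core of its solid torus, and give the other two the bundles dual to $\lambda$. The resulting pairs form a \emph{surgery triad}. Floer's theorem \cite[Thm.~2.1, Fig.~1, \S7.5]{Sca} provides an exact sequence
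\begin{equation}\label{eq:triangle}
 \cdots\longrightarrow I^\#(Y_1,E_1)\xrightarrow{\;W_1\;} I^\#(Y,E)\xrightarrow{\;W_0\;} I^\#(Y_0,E_0)\xrightarrow{\;V\;} I^\#(Y_1,E_1)\longrightarrow\cdots
\end{equation}
Each map is induced by attaching a 2-handle along the core of the solid torus. In particular, $W_0$ is the trace of 0-surgery on $K$, and $W_1$ is the trace of 1-surgery with its orientation reversed. The bundles over the cobordisms are constructed in \cite[\S\S3.1--3.4]{Sca}, and we use two of their properties.
\begin{itemize}
\item[(A)] The bundles $E,E_0,E_1$ coincide over $M$. Over the copy of $M\times[0,1]$ in each cobordism, the bundle is $E|_M\times[0,1]$.
\item[(B)] For any two cyclically consecutive cobordisms, the cocore of the first handle and the core of the second form a sphere of self-intersection $-1$, and the bundle is non-trivial on this sphere.
\end{itemize}
Let $X=W_1\cup_Y W_0$, and let $S\subset X$ be the sphere in (B). The closure of the complement of $M\times[0,1]$ in $X$ is a disk bundle over $S$, while the corresponding piece of $V$ is a 4-ball. This gives the usual identification
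\begin{equation}\label{eq:blowup}
 X\cong(-V)\,\#\,\overline{\mathbb{CP}}{}^2 .
\end{equation}

\section{Lifts and mod 4 gradings}\label{sec:lifts}

The following relation is the main point of the paper.

\begin{prop}\label{prop:lifts}
In every surgery triad, $N(E)=\eps(W_0)N(E_0)+\eps(W_1)N(E_1)$.
\end{prop}

\begin{proof}
Let $a,b,c$ be the numbers of lifts of the bundles over $W_0,W_1,V$, respectively. We first show that
\begin{equation}\label{eq:count}
 N(E)=a+b,\qquad N(E_0)=a+c,\qquad N(E_1)=b+c.
\end{equation}
Let $Y'$ be one of the three manifolds and $K'$ the core of its solid torus. Each of the two cobordisms adjacent to $Y'$ deformation retracts onto the union of $Y'$ and a disk bounded by $K'$. There are two lifts over $K'$, and one over each disk. The disks induce different lifts over $K'$, because by (B) there is no lift over their union. Hence every lift over $Y'$ extends over exactly one of the two cobordisms, and does so uniquely. This proves \eqref{eq:count}.

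Write $\eps_i=\eps(W_i)$. If $a\neq0$, then $w_2$ vanishes on $W_0$, and \eqref{eq:deg} gives $\eps_0=1$. Likewise, if $b\neq0$ then $\eps_1=1$.

Suppose $c\neq0$. Then there is a lift over the subset $Y_0\cup(M\times[0,1])\cup Y_1$ of $V$. By (A), the same space with the same bundle lies in $X$, where it is a deformation retract of $X\setminus S$. So the class $w_2$ of the bundle over $X$ vanishes off $S$, and is therefore zero or dual to $S$. By (B) it is not zero. Since $E_0$ and $E_1$ are trivial and $S\cdot S=-1$, formula \eqref{eq:deg} gives $\eps_0\eps_1=\eps(X)=-1$.

Thus we always have $\eps_0a=a$, $\eps_1b=b$ and $(\eps_0+\eps_1)c=0$. It follows that
\[
 \eps_0N(E_0)+\eps_1N(E_1)=\eps_0(a+c)+\eps_1(b+c)=a+b=N(E).\qedhere
\]
\end{proof}

\noindent Additivity of determinants controls the terms $d(W)$, through the following linear algebra.

\begin{prop}\label{prop:matrix}
Consider symmetric integer matrices
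\[
 Q,\qquad Q_0=\begin{pmatrix}Q&v\\ v^T&m\end{pmatrix},\qquad Q_1=\begin{pmatrix}Q&v\\ v^T&m+1\end{pmatrix},
\]
where $v$ is a column vector, and suppose $|\det Q|=|\det Q_0|+|\det Q_1|$. If $\det Q_0\neq0$ then $\sigma(Q_0)=\sigma(Q)-1$, and if $\det Q_1\neq0$ then $\sigma(Q_1)=\sigma(Q)+1$.
\end{prop}

\begin{proof}
In either case $Q$ is invertible. Put $t=m-v^TQ^{-1}v$. A rational change of basis of determinant one takes $Q_i$ to $Q\oplus(t+i)$. The hypothesis becomes $|t|+|t+1|=1$, so that $t\leq0\leq t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Present $Y$ by integral surgery on a link in $S^3$ with linking matrix $Q$. Adjoining $K$ gives linking matrices $Q_0,Q_1$ for $Y_0,Y_1$ as in Proposition \ref{prop:matrix}. By additivity of signatures, $\sigma(W_0)=\sigma(Q_0)-\sigma(Q)$ and $\sigma(W_1)=\sigma(Q)-\sigma(Q_1)$.

If $I^\#(Y_i,E_i)\neq0$, then $\det(Y_i)$ and $\det(Y)$ are non-zero, so $\sigma(W_i)=-1$ and $d(W_i)=0$. If this holds for both $i=0$ and $i=1$, then $\sigma(X)=-2$. In that event \eqref{eq:blowup} gives $\sigma(V)=1$, and $d(V)=-3$ is odd. The map induced by $V$ therefore always vanishes: either its source or target is zero, or it has odd degree and both are evenly graded. So \eqref{eq:triangle} reduces to
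\[
 0\longrightarrow I^\#(Y_1,E_1)\longrightarrow I^\#(Y,E)\longrightarrow I^\#(Y_0,E_0)\longrightarrow0.
\]
Whenever $I^\#(Y_i,E_i)\neq0$, the degree of $W_i$ is $0$ if $\eps(W_i)=1$, and $2$ if $\eps(W_i)=-1$. Hence the middle group is free abelian and evenly graded, and its ranks satisfy
\[
 r_0+r_2=\det(Y_0)+\det(Y_1)=\det(Y),\qquad r_0-r_2=\eps(W_0)N(E_0)+\eps(W_1)N(E_1).
\]
The second equation remains valid if an outer group is zero, because a standard pair with zero homology has $N=0$. By Proposition \ref{prop:lifts}, its right side is $N(E)$.
\end{proof}

\begin{example}[The Hopf link]
Take $Y=\mathbb{RP}^3$ and $Y_0=Y_1=S^3$. If $E$ is trivial, \eqref{eq:count} forces $(a,b,c)=(1,1,0)$. Both signs are $+1$, and $I^\#(Y,E)=\Z^2_{(0)}$. If $E$ is non-trivial, then $(a,b,c)=(0,0,1)$. The signs are opposite, and $I^\#(Y,E)=\Z_{(0)}\oplus\Z_{(2)}$.
\end{example}

\section{Branched covers of TQA marked links}\label{sec:tqa}

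It remains to translate Definition \ref{def:tqa} into the language of pairs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Homology in this proof has $\Z_2$ coefficients. Taking preimages and images of simplices gives the exact transfer sequence
\[
 0\longrightarrow C_*(S^3,L)\longrightarrow C_*(\Sigma(L))\longrightarrow C_*(S^3)\longrightarrow0.
\]
Thus $H_1(\Sigma(L))\cong H_1(S^3,L)\cong\widetilde H_0(L)$, and under these isomorphisms $[\lambda]$ corresponds to $\omega$. So $N(E_\omega)$ is $2^{|L|-1}$ if $\omega=0$ and is zero otherwise, and the theorem says exactly that $(\Sigma(L),E_\omega)$ is standard. We check that this property obeys the three rules of Definition \ref{def:tqa}.

\medskip
\noindent\emph{(1) The unknot.} The cover is $S^3$, which is standard.

\medskip
\noindent\emph{(2) Odd splittings.} The arcs joining the dots cross the splitting sphere an odd number of times. This sphere lifts to two spheres in $\Sigma(L)$, each having odd intersection with $\lambda$. Such a sphere is non-separating, and $E_\omega$ is non-trivial on it. Therefore $\det(L)$, $N(E_\omega)$ and $I^\#(\Sigma(L),\omega)$ all vanish, and the pair is standard.

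\medskip
\noindent\emph{(3) Smoothing a crossing.} By Theorem \ref{thm:step}, it suffices to show that the three pairs form a surgery triad. Choose a small ball around the crossing that misses the dots, and join the dots by arcs outside it. The complement of the ball is covered by a manifold $M$ with torus boundary, and the arcs lift to a 1-manifold $\lambda\subset M$ to which all three bundles are dual. The three branched covers are Dehn fillings of $M$ along curves that pairwise intersect once \cite[\S2]{OS}. After exchanging the names of $L_0$ and $L_1$ if necessary, $\Sigma(L_0)$ and $\Sigma(L_1)$ are thus the 0- and 1-surgeries on a framed knot in $\Sigma(L)$.

The three curves represent the three non-zero classes in $H_1(\partial M)$. By Poincar\'e duality, one of them is zero in $H_1(M)$. In either of the other two fillings, that curve is isotopic to the core of the solid torus. Adding this core to $\lambda$ does not change the bundle, so the pairs form a surgery triad.
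\end{proof}

\section{Twisted Khovanov homology}\label{sec:kh}

We recall the definition from \cite[\S2]{SS}. Let $D$ be an oriented dotted diagram of $(L,\omega)$ with $n_+$ positive crossings. For a complete resolution $u$, let $k_u$ be the number of circles and $|u|$ the number of 1-smoothings. Let $U_u$ be the $\Z_2$-vector space of sums of an even number of circles, and let $\xi_u\in U_u$ be the sum of the circles that carry an odd number of dots. The complex is $C(D)=\bigoplus_u\Lambda^*U_u$, and its differential is the reduced Khovanov differential plus the maps $\xi_u\wedge(\,\cdot\,)$. On $\Lambda^pU_u$ the grading is
\begin{equation}\label{eq:delta}
 \delta=\tfrac12\left(k_u-1-2p-|u|\right)+\tfrac12\left(n_+-\sigma(L)\right)+\tfrac32\,b_1(\Sigma(L)),
\end{equation}
where the right-handed trefoil has signature $+2$. The differential lowers $\delta$ by one. The graded homology $\kh(L,\omega)$ is independent of the dotted diagram, by the work of Roberts \cite{Rob} and Jaeger \cite{Jae}; see \cite[\S2]{SS}.

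Suppose $D$ is connected and checkerboard colored. For a crossing $\gamma$, put $\eta_\gamma=1$ if the 1-smoothing joins the white quadrants, and $\eta_\gamma=-1$ otherwise. On the lattice of integer functions on the white regions modulo constants, the Goeritz form is $G=\sum_\gamma\eta_\gamma\ell_\gamma^2$, where $\ell_\gamma$ is the difference of the values on the two white quadrants at $\gamma$. We have $\det(L)=|\det G|$. The Gordon--Litherland formula \cite{GoL} says that $-\sigma(L)=\sigma(G)-\mu$, where $\mu$ is the sum of $\eta_\gamma$ over the crossings whose sign equals $\eta_\gamma$. Equivalently,
\begin{equation}\label{eq:gl}
 n_+-\sigma(L)=\sigma(G)+\#\{\gamma:\eta_\gamma=-1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kh}]
We again check the three rules. The unknot is immediate. For rule (2), use a split diagram with an odd number of dots on each part. Then every $\xi_u$ is non-zero, so each complex $(\Lambda^*U_u,\,\xi_u\wedge\cdot\,)$ is acyclic. Filtering by $|u|$ shows that $\kh(L,\omega)=0$, in agreement with $\det(L)=0$.

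For rule (3), make the diagram outside a small disk around the crossing connected, using Reidemeister II moves away from the dots. Then $D$ and its smoothings $D_0,D_1$ are connected, and the four quadrants at the crossing lie in distinct regions. Choose the coloring with $\eta=1$ at this crossing, and let $\ell$ be the associated functional, which is primitive. The Goeritz forms of the smoothings are $G_0=G-\ell^2$ and $G_1=G|_{\ker\ell}$.

Apply Proposition \ref{prop:matrix} with $Q=G$, $v=\ell$ and $m=0$. Here $Q_1\cong G_0\oplus(1)$, and $Q_0$ is the sum of $G_1$ and a rank two form of determinant $-1$. We find that $\sigma(G)=\sigma(G_i)+i$ whenever $\det(L_i)\neq0$. Regarding a resolution of $D_i$ as a resolution of $D$ also raises $|u|$ by $i$. By \eqref{eq:delta} and \eqref{eq:gl}, in the exact sequence
\[
 0\longrightarrow C(D_1)\longrightarrow C(D)\longrightarrow C(D_0)\longrightarrow0
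\]
the map involving $C(D_i)$ therefore preserves $\delta$ whenever $\det(L_i)\neq0$. If instead $\det(L_i)=0$, then $C(D_i)$ is acyclic by hypothesis. The connecting map vanishes, since either its source or target is zero, or it lowers $\delta$ by one between groups lying in $\delta=0$. Thus $\kh(L,\omega)$ lies in $\delta=0$ and has dimension $\det(L_0)+\det(L_1)=\det(L)$.
\end{proof}

\end{document}
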